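# Optimal Competitive Ratios for Weighted Online Stochastic Matching with Probing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study online stochastic matching in which edges must be probed. A probe succeeds with a known probability, a successful probe commits the match, and each online vertex tolerates only a limited number of probes. For known i.i.d. arrivals, the best competitive ratio against the optimal adaptive offline policy was $1-1/e$. We give an algorithm, Paced Matching, and determine two optimal ratios.

With edge weights, the optimal ratio is an explicit constant $\Gamma^*\in(0.700,0.701)$ on instances with a substitutes property. These include all instances with identical probabilities and arbitrary patience. With vertex weights, the optimal ratio is $1-e^{1-e}\approx0.8206$ for arbitrary probabilities and probing constraints. With edge weights and no assumption, the algorithm is $2/3$-competitive. The main tool is a new upper bound on adaptive offline probing by a linear program with exponentially distributed capacities.

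## 1 Introduction

In online bipartite matching, one side of a graph is given and the other side arrives one vertex at a time. Karp, Vazirani and Vazirani [18] proved that $1-1/e$ is the optimal competitive ratio against an adversary. Feldman et al. [9] introduced the stochastic model, where arrivals are drawn independently from a known distribution. For unweighted graphs, a series of papers [19, 17, 15, 16] reached $0.716$. Dütting, Feldman and Molina [8] recently obtained $1-e^{1-e}$, matching the upper bound of Chierichetti et al. [7].

Edge weights make the problem harder. Yan [24] first passed $1-1/e$, with a ratio of $0.645$. Feng, Qiu, Wu and Zhou [11] obtained $0.650$ by letting an activation function change the strategy over time. They asked for the best possible ratio, and for an analysis that does not proceed edge by edge. Yan [25] then reached $0.662$ and showed that the Jaillet–Lu LP, used in all three papers, cannot give $0.663$. The best upper bound is $0.703$ [16].

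In advertising and recommendation, a proposed match may be declined. Bansal et al. [2] therefore extended the edge-weighted stochastic model, giving each edge a success probability and each online vertex a *patience*, the number of proposals it will consider. Their ratio of $0.12$ was improved in [1, 5], and then to $1-1/e$ by Borodin and MacRury [3] and, against a weaker benchmark, by Brubach et al. [4]. To our knowledge, nothing better was known for general probabilities, even without weights.

The obstacle is the benchmark. The usual LP overestimates it by a factor $e/(e-1)$ already for one offline vertex. The exact formula of [8] concerns maximum matchings in the realized graph and relies on Hall's theorem. With probing, the benchmark is instead the value of a Markov decision process.

### 1.1 Our Contribution

For $\gamma\in(0,1)$, let $m_\gamma:[0,1]\to[0,\gamma]$ solve

$$m(\tau)=\int_0^1\left(\gamma-\int_\tau^1\min\Big\{1,\frac{1-m(t)}{v}\Big\}\,dt\right)^{+}dv. \tag{1}$$

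Let $\Gamma^*$ be the root of $\gamma+\int_0^1m_\gamma=1$. Section 5 shows that these objects are unique and that $0.700<\Gamma^*<0.701$. Numerically, $\Gamma^*\approx0.7004$.

Our first theorem concerns *substitutes instances*, defined in Section 2. They include every instance in which each online type has patience one, or unlimited patience, or the same success probability on all its edges.

**Theorem 1.1.** *Paced Matching is $\Gamma^*$-competitive on edge-weighted substitutes instances. No algorithm has a larger ratio, even on complete bipartite graphs with patience constraints and a single common success probability.*

The next two theorems allow arbitrary probabilities and arbitrary downward-closed probing constraints.

**Theorem 1.2.** *Paced Matching is $(1-e^{1-e})$-competitive on all vertex-weighted instances, and this is optimal.*

**Theorem 1.3.** *Paced Matching is $2/3$-competitive on all edge-weighted instances.*

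**Remark.** We prove the theorems for Poisson arrivals. They hold up to $o(1)$ for a large fixed number of i.i.d. arrivals (Section 2). The problem of [11] is the substitutes case in which all probabilities are one. Theorem 1.1 places its optimal ratio in $[\Gamma^*,0.703]$, but our hard instances need probabilities below one.

**Technical Contribution 1: Exponential Capacities Bound Adaptive Probing.** Take the configuration LP of [3, 4] and replace each unit capacity by an independent exponential variable. Dütting et al. [8] proved that, without probing, its expected value equals the expected offline optimum. We prove that it bounds every adaptive offline probing policy. The proof is different from theirs. We show that the law of the LP's dual prices is a Poisson mixture of probability measures, one for each realized set of arrivals. These measures give a supersolution of the offline Bellman equation.

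**Technical Contribution 2: Layers of Capacity and Levels of Patience.** Under the substitutes property, the LP value splits into layers of capacity, and we schedule these layers over time. The resulting scheduling problem does not depend on the instance. Conversely, each layer can be realized by an online type with a suitable patience. The algorithm and the hardness result therefore meet at the same constant.

### 1.2 Other Related Works

Mehta and Panigrahi [21] introduced stochastic rewards under adversarial arrivals, together with a random-budget view of offline vertices; see [13, 23] for later progress. For i.i.d. arrivals with patience one, Brubach et al. [6] obtained $1-1/e$, and more in an unweighted special case with a uniform probability.

Several of our ingredients have precedents. Discarding offline vertices to control their availability is the vertex attenuation of [5]; we use it to make availabilities independent. The rule in Section 4.2 is a memoryless variant of the posterior policy of [8]. Their scheduling guarantee holds for every compact convex downward-closed rate region, so the essential new step in Theorem 1.2 is the benchmark bound. The determinant expansion in Section 3 resembles the mixed characteristic polynomials of [20]. Equation (1) plays the role that the Hill–Kertz equation [14] plays for a single item.

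## 2 Preliminaries

An instance has a finite set $I$ of online types and a set $J$ of $n$ offline vertices. Each edge $(i,j)$ has a weight $w_{ij}\ge0$ and a probability $p_{ij}\in(0,1]$. The instance is *vertex-weighted* if $w_{ij}=w_j$.

An edge between two unmatched vertices may be probed at most once. The probe succeeds independently with probability $p_{ij}$, in which case the two vertices are matched. The set of neighbors probed by a vertex of type $i$ must lie in a downward-closed family $\mathcal C_i$. Patience $\ell_i$ means $\mathcal C_i=\{T:|T|\le \ell_i\}$.

An online algorithm knows the instance and must finish with each arrival before seeing the next. We write $\mathsf{ALG}$ for the weight it obtains. We write $\mathsf{OPT}$ for the weight obtained by the *offline adaptive benchmark* [2, 3]. This is the optimal policy that knows the types of all arrivals, but not the outcomes of probes. It may probe in any order and interleave different online vertices. An algorithm is $\alpha$-competitive if $\mathbf E[\mathsf{ALG}]\ge\alpha\,\mathbf E[\mathsf{OPT}]$ on every instance.

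**Poisson Arrival Model.** Each type $i$ arrives during $[0,1]$ as an independent Poisson process of rate $\lambda_i$.

The simulation argument of [25] connects this model to the one with exactly $\Lambda$ arrivals. Let $f(r)$ be the expected benchmark value for $r$ i.i.d. arrivals. Then $f$ is nondecreasing, and $f(r)/r$ is nonincreasing, because the benchmark can add simulated arrivals in random positions. So a Poisson number of arrivals with mean $\Lambda\pm\Lambda^{2/3}$ gives benchmark value $(1\pm o(1))f(\Lambda)$. Run an algorithm for one model on arrivals from the other, choosing the sign so that the supply has the larger mean. The expected shortage of arrivals is $o(1)$, and each missing arrival costs at most $f(1)\le f(\Lambda)$. Guarantees and hardness results thus transfer as $\Lambda\to\infty$.

**Probing Plans.** A *list* for type $i$ is an ordering of a set in $\mathcal C_i$. Probing along a list until the first success gives a vector of matching probabilities. Let $K_i\subseteq\mathbb R_+^J$ be the convex hull of these vectors.

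Given $y\in K_i$ and a set $U$ of unmatched vertices, we can match an arrival to each $j\in U$ with probability exactly $y_j$. Draw a list with mean vector $y$. Replace each probe outside $U$ by a private coin with the same probability, and stop if the coin succeeds. This is again a mixture of lists, so zeroing coordinates of $y$ keeps it in $K_i$.

**Configuration LP.** For capacities $c\in\mathbb R_+^J$, let

$$F(c)=\max\Big\{\sum_{i,j}\lambda_iw_{ij}y_{ij}\ :\ y_i\in K_i\ \ \forall i,\quad\sum_i\lambda_iy_{ij}\le c_j\ \ \forall j\Big\}.$$

We call $\sum_i\lambda_iy_{ij}$ the *load* of $j$. Define the utility of type $i$ at prices $P$ by $H_i(P)=\max_{y\in K_i}\sum_j(w_{ij}-P_j)y_j$. LP duality gives

$$F(c)=\min_{P\ge0}\Big\{c\cdot P+\sum_i\lambda_iH_i(P)\Big\}. \tag{2}$$

The function $F$ is concave, nondecreasing, bounded and Lipschitz, with $F(0)=0$. Throughout, $Z=(Z_j)$ denotes independent exponential variables of mean one, and $y^*(Z)$ is a measurably chosen optimal solution of $F(Z)$.

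**Substitutes Instances.** An instance is a *substitutes instance* if every $H_i$ is submodular:

$$H_i(P\wedge Q)+H_i(P\vee Q)\le H_i(P)+H_i(Q)\qquad\text{for all }P,Q\ge 0.$$

Here $\wedge$ and $\vee$ denote the coordinatewise minimum and maximum.

**Proposition 2.1.** *$H_i$ is submodular if type $i$ has (a) patience one, (b) unlimited patience, or (c) any patience $\ell_i$ and a common probability $p_i$ on its edges.*

*Proof.* In each case $H_i(P)=\int_0^\infty\psi(\{j:\varphi_j(P_j)>z\})\,dz$, where $j$ ranges over the neighbors of $i$, each $\varphi_j$ is decreasing, and $\psi$ is a submodular set function.

In (a), take $\varphi_j=p_{ij}(w_{ij}-P_j)$ and $\psi(T)=\min\{1,|T|\}$. In (b) and (c), take $\varphi_j=w_{ij}-P_j$. Probing in decreasing order of $\varphi_j$ maximizes the probability of a utility above $z$, simultaneously for all $z>0$. This gives $\psi(T)=1-\prod_{j\in T}(1-p_{ij})$ in (b) and $\psi(T)=1-(1-p_i)^{\min\{\ell_i,|T|\}}$ in (c).

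The level sets for $P\wedge Q$ and $P\vee Q$ are the union and intersection of those for $P$ and $Q$. The claim follows. ∎

## 3 Exponential Capacities

**Theorem 3.1.** *For every instance, $\mathbf E[\mathsf{OPT}]\le\mathbf E[F(Z)]$.*

### 3.1 Smoothed Prices

The *state* of an unmatched online vertex is a pair $a=(i,T)$, where $T\in\mathcal C_i$ is the set it has probed without success. A neighbor $j\notin T$ is *allowed* for $a$ if $T\cup\{j\}\in\mathcal C_i$. In that case we write $a^j=(i,T\cup\{j\})$.

Fix $\varepsilon>0$. For $S\subseteq J$ and $P\in\mathbb R^S$, define by downward induction on $|T|$

$$h^S_a(P)=\varepsilon\ln\Big(1+\sum_{j\in S\text{ allowed}}\exp\frac{p_{ij}(w_{ij}-P_j)+(1-p_{ij})h^S_{a^j}(P)}{\varepsilon}\Big).$$

The same induction gives four properties.

1. The function $h_a^S$ is smooth, convex and nonnegative. The vector $-\nabla h_a^S$ is nonnegative, and its coordinate sum $q_a(P)$ is at most $1$.
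2. For allowed $j\in S$, we have $h_a^S\ge p_{ij}(w_{ij}-P_j)+(1-p_{ij})h^S_{a^j}$.
3. As $P_j\to\infty$, $h_a^S$ decreases to $h_a^{S-j}$.
4. We have $h^J_{(i,\emptyset)}\le H_i+n\varepsilon\ln(n+1)$.

For property 1, note that $-\nabla h^S_a$ is a convex combination of $0$ and the vectors $p_{ij}e_j-(1-p_{ij})\nabla h^S_{a^j}$. For property 4, replacing each soft maximum by a maximum gives the dynamic program for $H_i$. That program has depth at most $n$ and at most $n+1$ options per step.

Now give a rate $\lambda_a\ge0$ to every state, and put

$$\Phi(P)=\varepsilon\sum_{j\in S}e^{-P_j/\varepsilon}+\sum_a\lambda_ah_a^S(P),\qquad W_S(c)=\min_{P\in\mathbb R^S}\{c\cdot P+\Phi(P)\}.$$

For $c\in(0,\infty)^S$, the objective is coercive and has a positive definite Hessian. Also, $-\nabla\Phi$ is positive everywhere. Hence $-\nabla\Phi$ is a diffeomorphism from $\mathbb R^S$ onto $(0,\infty)^S$, and its inverse is the minimizer $P(c)$.

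We will use the bounds

$$P_j(c)\ge-\varepsilon\ln c_j,\qquad h_a^S(P)\le h_a^S(0)+\max_j(-P_j)^+,\qquad \varepsilon\sum_jc_j(1-\ln c_j)\le W_S(c)\le\Phi(0). \tag{3}$$

The first holds because $c_j\ge e^{-P_j(c)/\varepsilon}$. The other two follow from property 1.

Let $L_S(\lambda)=\mathbf E[W_S(Z)]$, where $Z$ is restricted to $S$. Note that $L_\emptyset=0$.

**Lemma 3.2.** *For every state $a$ and every $j\in S$,*

$$\frac{\partial L_S}{\partial\lambda_a}=\mathbf E\big[h_a^S(P(Z))\big],\qquad L_S-L_{S-j}=\mathbf E\big[P_j(Z)\big],$$

*and both random variables are integrable.*

*Proof.* The envelope theorem gives $\partial W_S/\partial\lambda_a=h_a^S(P(c))$. By (3), $h_a^S(P(Z))$ has an integrable bound that does not depend on $\lambda$. This proves the first identity.

For the second, fix the other capacities and let $\phi(z)$ be $W_S$ with $c_j=z$. Then $\phi'(z)=P_j(c)$. We claim that $\phi(0+)=W_{S-j}(c_{-j})$.

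By property 3, $\phi(z)\ge\varepsilon z(1-\ln z)+W_{S-j}(c_{-j})$. For the reverse bound, evaluate the objective at the minimizer for $S-j$ and any fixed $P_j$. Let $z\to0$ and then $P_j\to\infty$. This proves the claim.

The negative part of $\phi'$ is controlled by (3), so Fubini's theorem gives

$$\int_0^\infty\phi'(z)e^{-z}\,dz=\int_0^\infty\big(\phi(z)-\phi(0+)\big)e^{-z}\,dz.$$

Now average over the other capacities. The right side is integrable by (3). ∎

### 3.2 Prices for a Fixed Set of Arrivals

For a multiset $A$ of states with multiplicities $A_a$, write $\lambda^A/A!=\prod_a\lambda_a^{A_a}/A_a!$. Let $|\lambda|=\sum_a\lambda_a$.

**Lemma 3.3.** *There are probability measures $\mu_{A,S}$ on $\mathbb R^S$, independent of $\lambda$, such that the law of $P(Z)$ is*

$$\sum_Ae^{-|\lambda|}\frac{\lambda^A}{A!}\,\mu_{A,S}.$$

*Proof.* The case $S=\emptyset$ is trivial. Otherwise, changing variables through $c=-\nabla\Phi(P)$ shows that the density $f_\lambda$ of $P(Z)$ satisfies

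$$e^{|\lambda|}f_\lambda(P)=\exp\Big(-\sum_je^{-P_j/\varepsilon}\Big)\cdot\exp\Big(\sum_a\lambda_a\big(1-q_a(P)\big)\Big)\cdot\det\Big(D+\sum_a\lambda_a\nabla^2h_a^S(P)\Big),$$

where $D=\operatorname{diag}(e^{-P_j/\varepsilon}/\varepsilon)$.

Since $q_a\le1$, the second factor is a power series in $\lambda$ with nonnegative coefficients. The determinant also has nonnegative coefficients. To see this, write $D$ and each Hessian as sums of rank-one positive semidefinite matrices and apply the Cauchy–Binet formula.

Thus $e^{|\lambda|}f_\lambda=\sum_A(\lambda^A/A!)f_A$ with every $f_A\ge0$. Integrating over $P$ gives $e^{|\lambda|}=\sum_A(\lambda^A/A!)\int f_A$ for all $\lambda\ge0$. Comparing coefficients gives $\int f_A=1$. ∎

The inequality $q_a\le1$ is where we use that an online vertex takes at most one offline vertex.

### 3.3 Proof of Theorem 3.1

Combine Lemma 3.3 with the second identity of Lemma 3.2. Induction on $|S|$ gives an expansion

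$$L_S(\lambda)=e^{-|\lambda|}\sum_A\frac{\lambda^A}{A!}\,V(A,S)$$

that converges absolutely for all $\lambda\ge0$. Comparing coefficients in the two identities of Lemma 3.2 yields

$$V(A+a,S)-V(A,S)=\int h_a^S\,d\mu_{A,S},\qquad V(A,S)-V(A,S-j)=\int P_j\,d\mu_{A,S}. \tag{4}$$

We have $V(\emptyset,S)=L_S(0)=\varepsilon|S|\,\mathbf E[Z_1(1-\ln Z_1)]\ge0$, using $\ln z\le z-1$. Since $h_a^S\ge0$, it follows that $V\ge0$ everywhere.

Let $j\in S$ be allowed for a state $a$ of type $i$. Integrate property 2 against $\mu_{A,S}$ and substitute (4). This gives

$$V(A+a,S)\ \ge\ p_{ij}\big(w_{ij}+V(A,S-j)\big)+(1-p_{ij})\,V(A+a^j,S). \tag{5}$$

A position of the offline benchmark consists of the multiset of states of its unmatched online vertices and its set of unmatched offline vertices. It may stop or make one probe. Nonnegativity of $V$ covers the first option, and (5) covers the second. By induction on the number of probes still possible, $V$ bounds the benchmark's expected future weight in every position.

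Finally, give rate $\lambda_i$ to $(i,\emptyset)$ and rate zero to all other states. Averaging over the arrivals gives $\mathbf E[\mathsf{OPT}]\le L_J(\lambda)$. Restrict the minimum in $W_J$ to $P\ge0$, and use property 4 and (2):

$$L_J(\lambda)\le\mathbf E[F(Z)]+n\varepsilon+|\lambda|\,n\varepsilon\ln(n+1).$$

Let $\varepsilon\to0$. ∎

## 4 Paced Matching Algorithm

### 4.1 The Algorithm

A *survival function* is a nonincreasing Lipschitz function $u:[0,1]\to(0,1]$ with $u(0)=1$. Write $m=1-u$ and $\eta=m'/u$. A *rule* assigns plans $y_i(t,S)\in K_i$ to each time $t$ and set $S\subseteq J$, so that every $j\in S$ has load at most $\eta(t)$.

> **Algorithm 1: Paced Matching.** Maintain a set $S_t$ of *active* vertices, with $S_0=J$.
>
> 1. When type $i$ arrives at time $t$, probe so that it is matched to each unmatched $j$ with probability $y_{ij}(t,S_t)$. A matched vertex becomes inactive.
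> 2. In addition, deactivate each active $j$ at rate $\eta(t)-\sum_i\lambda_iy_{ij}(t,S_t)$.

**Lemma 4.1.** *The set $S_t$ contains each offline vertex independently with probability $u(t)$.*

*Proof.* Active vertices are unmatched. So, whatever the history, each active vertex leaves at total rate $\eta(t)$. No event removes two vertices. These are the transition rates of $n$ independent lifetimes with survival function $u$. ∎

For edge weights we use the *LP rule*, which takes an optimal solution of $F(\eta(t)\mathbf 1_S)$. Under this rule,

$$\mathbf E[\mathsf{ALG}]=\int_0^1\mathbf E\big[F(\eta(t)\mathbf 1_{S_t})\big]\,dt. \tag{6}$$

**Lemma 4.2 (Analysis Framework).** *Let $(c_j,\xi_j)_{j\in J}$ be i.i.d. pairs in $\mathbb R_+\times\{0,1\}$, with $c_j=0$ whenever $\xi_j=0$. If $\mathbf E[\xi_j]=u(t)$ and $\mathbf E[c_j]=m'(t)$, then $\mathbf E[F(\eta(t)\mathbf 1_{S_t})]\ge\mathbf E[F(c)]$.*

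*Proof.* By Lemma 4.1, $\xi$ has the law of $\mathbf 1_{S_t}$. Also $\mathbf E[c\mid\xi]=\eta(t)\xi$. Apply Jensen's inequality. ∎

**Implementation.** For step 2, give each active vertex a Poisson clock of rate $\eta(t)$. When it rings, deactivate the vertex with probability $1-\text{load}/\eta(t)$. The algorithm then solves one LP per arrival, and $O(n)$ further LPs in expectation.

These LPs are solvable in polynomial time whenever a list attaining $H_i(P)$ can be found in polynomial time. For patience constraints, a dynamic program does this [3, 4]. Here we assume real arithmetic, exact sampling, and access to the instance-independent function $\eta$.

### 4.2 Vertex Weights

*Proof of Theorem 1.2.* Let $z_t=e^t-1$ and $u(t)=e^{-z_t}$, so that $\eta(t)=1+z_t$. Use the rule

$$y(t,S)=\mathbf E\big[y^*(Z)\ \big|\ \{j:Z_j>z_t\}=S\big].$$

The load of $j$ under $y^*(Z)$ is at most $Z_j$. So an active vertex has load at most $\mathbf E[Z_j\mid Z_j>z_t]=\eta(t)$, as required. An inactive vertex has load at most

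$$\kappa(t)=\mathbf E[Z_j\mid Z_j\le z_t]=\frac{1-m'(t)}{m(t)}.$$

This rule may match inactive vertices that are still unmatched.

Let $x_j$ be the expected load of $j$ under $y^*(Z)$. By Lemma 4.1, the expected load of $j$ in the algorithm is $x_j$ at every time. Let $D_j(t)$ be the probability that $j$ is matched by time $t$. Load is wasted only on matched vertices, which are inactive. Hence

$$D_j'\ge x_j-\kappa D_j.$$

The function $x_jm$ satisfies this relation with equality, both functions vanish at $0$, and $\kappa$ is bounded. Therefore $D_j(1)\ge x_jm(1)=(1-e^{1-e})x_j$. Since $\sum_jw_jx_j=\mathbf E[F(Z)]$, Theorem 3.1 gives the guarantee.

For optimality, Chierichetti et al. [7] show that no algorithm exceeds $1-e^{1-e}$ on unweighted instances with all probabilities one. See [8, Theorem 1.1] for the Poisson statement. ∎

This rule can be implemented by sampling. At an arrival, draw $Z$ from the conditional law and use $y^*(Z)$. When the clock of $j$ rings, draw $Z$ from the conditional law size-biased by $Z_j$. Then deactivate $j$ with probability $1-\sum_i\lambda_iy^*_{ij}(Z)/Z_j$.

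### 4.3 Edge Weights without Assumptions

*Proof of Theorem 1.3.* Call $j$ *large* if $Z_j>\ln3$, which has probability $1/3$, and *small* otherwise. The two cases contribute $\alpha_1=(1+\ln3)/3$ and $\alpha_0=1-\alpha_1$ to $\mathbf E[Z_j]$. Let $R_1$ and $R_0$ be the expected weights that $y^*(Z)$ collects at large and small vertices. Then $R_1+R_0=\mathbf E[F(Z)]$.

Independently set $\xi_j=1$ with probability $b_1$ if $j$ is large and $b_0$ if it is small. Put $c_j=\xi_jZ_j$. Zeroing the coordinates of $y^*(Z)$ with $\xi_j=0$ shows that

$$\mathbf E[F(c)]\ge b_1R_1+b_0R_0.$$

Fix $m_0\in[0,0.33]$. Define $m$ by $m(0)=0$ and $m'=\alpha_1b_1+\alpha_0b_0$, where

$$(b_1,b_0)=\begin{cases}(1-3m,\ 1)&\text{while }m<m_0,\\ (1,\ 1-\tfrac32m)&\text{while }m_0\le m<\tfrac23.\end{cases}$$

After these two phases, keep $m=2/3$. In both phases $\frac13b_1+\frac23b_0=1-m$, so Lemma 4.2 applies.

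In the two phases, $m'=1-\kappa_1m$ and $m'=1-\kappa_0m$ respectively, where $\kappa_1=1+\ln3$ and $\kappa_0=1-\frac12\ln3$. Their lengths are

$$t_1=\frac{-\ln(1-\kappa_1m_0)}{\kappa_1},\qquad t_2=\frac1{\kappa_0}\ln\frac{1-\kappa_0m_0}{1-\frac23\kappa_0}.$$

The integrals of $b_1$ and $b_0$ over the two phases are

$$B_1=t_1+t_2-\frac{3(t_1-m_0)}{\kappa_1},\qquad B_0=t_1+t_2-\frac{3(t_2-\frac23+m_0)}{2\kappa_0}.$$

At $m_0=0.33$, to four decimal places, $t_1+t_2=0.9976$, $B_1=0.6659$ and $B_0=0.6684$. The total length increases with $m_0$, so the phases always end before time $1$.

At $m_0=0$ we have $B_1>B_0$. Hence some $m_0\in(0,0.33)$ gives $B_1=B_0$. Since $\alpha_1B_1+\alpha_0B_0=2/3$, both then equal $2/3$. By (6) and Theorem 3.1, $\mathbf E[\mathsf{ALG}]\ge\frac23\mathbf E[\mathsf{OPT}]$. ∎

### 4.4 Lower Bounding the Reward under Substitutes

The next lemma is a form of the conjugacy between submodularity and supermodularity [22].

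**Lemma 4.3.** *On a substitutes instance, $F(c+\Delta e_j)-F(c)$ is nonincreasing in $c$ for every $j$ and $\Delta>0$.*

*Proof.* Concavity handles coordinate $j$. For $k\ne j$ and $\Delta'>0$, we must show that

$$F(c+\Delta e_j+\Delta'e_k)+F(c)\le F(c+\Delta e_j)+F(c+\Delta'e_k).$$

Let $P$ and $Q$ be minimizers in (2) for the two terms on the right. Bound the two terms on the left using the following prices, in order.

- If $P_j\ge Q_j$, use $Q$ and $P$.
- If $Q_k\ge P_k$, use $P$ and $Q$.
- Otherwise, use $P\wedge Q$ and $P\vee Q$, and apply submodularity of each $H_i$. ∎

Let $R(s)=\mathbf E[F(Z\wedge s)]$. This function is continuous and nondecreasing, with $R(0)=0$ and $R(\infty)=\mathbf E[F(Z)]$. We regard $dR(s)$ as the value of the layer of capacity at height $s$.

**Lemma 4.4.** *On a substitutes instance, let $z\ge0$, $L\in[0,\infty]$ and $c_j=(Z_j\wedge L)\,\mathbf 1[Z_j>z]$. Then*

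$$\mathbf E[F(c)]\ge\int_0^L\min\{1,e^{s-z}\}\,dR(s).$$

*Proof.* By monotone convergence we may assume $0<L<\infty$. Put $\Delta=L/K$ for an integer $K$.

For $1\le k\le K$, say that block $(j,k)$ is *present* if $Z_j\ge k\Delta$. A present block adds $\Delta$ to the capacity of $j$. Starting from zero capacities, add the present blocks in increasing order of $k$, breaking ties by $j$. Let $G_{jk}$ be the increase in $F$ caused by block $(j,k)$, and let it be zero if the block is absent.

The present blocks with $Z_j>z$ add up to at most $c$. By Lemma 4.3, omitting the other blocks can only increase their contributions. Thus

$$F(c)\ge\sum_{j,k}G_{jk}\,\mathbf 1[Z_j>z].$$

The value $G_{jk}$ is determined by which blocks of level at most $k$ are present. Given this information, with $(j,k)$ present, memorylessness gives $\Pr[Z_j>z]=\min\{1,e^{k\Delta-z}\}$. Therefore

$$\mathbf E[F(c)]\ge\sum_k\min\{1,e^{k\Delta-z}\}\sum_j\mathbf E[G_{jk}].$$

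Since $F$ is Lipschitz, $\sum_{k'\le k}\sum_j\mathbf E[G_{jk'}]=R(k\Delta)-O(\Delta)$ uniformly in $k$. The weights are monotone and bounded. Summation by parts now shows that the right side tends to the stated integral as $K\to\infty$. ∎

## 5 Design of the Survival Function

Index the layer at height $s$ by $v=e^{-s}$. By Lemma 4.4, serving this layer at survival probability $u$ earns the fraction $\phi(u,v)=\min\{1,u/v\}$ of its value per unit of time. We write

$$g(u)=\int_0^1\phi(u,v)\,dv=u-u\ln u.$$

### 5.1 The Optimal Schedule

Let $T_\gamma m$ denote the right side of (1). The operator $T_\gamma$ is monotone and preserves the continuous functions with values in $[0,\gamma]$. On these functions,

$$|T_\gamma m-T_\gamma\tilde m|(\tau)\le\int_\tau^1|g(1-m)-g(1-\tilde m)|\,dt\le\ln\frac1{1-\gamma}\int_\tau^1|m-\tilde m|\,dt.$$

So Picard iteration converges uniformly, from any starting function, to a unique fixed point $m_\gamma$.

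By monotonicity and Grönwall's inequality, $m_\gamma$ is nondecreasing and continuous in $\gamma$. Also $m_\gamma(1)=\gamma$, so $0<\int_0^1m_\gamma\le\gamma$. Hence $\gamma+\int_0^1m_\gamma$ is continuous, strictly increasing, and crosses $1$ exactly once. This defines $\Gamma^*$.

*Proof of the guarantee in Theorem 1.1.* Let $m=m_{\Gamma^*}$ and $u=1-m$. For each $v\in(0,1]$, we have $\int_0^1\phi(u(t),v)\,dt\ge\int_0^1u=\Gamma^*$. So there is a unique starting time $t_v$ with

$$\int_{t_v}^1\phi(u(t),v)\,dt=\Gamma^*.$$

Put $b(t,v)=\phi(u(t),v)\,\mathbf 1[t\ge t_v]$. Equation (1) says exactly that $m(\tau)=\int_0^\tau\!\int_0^1b(t,v)\,dv\,dt$. In particular, $u$ is a survival function. We run Paced Matching with $u$ and the LP rule.

The time $t_v$ is nonincreasing in $v$. So the layers served at time $t$ form an interval with endpoints $e^{-L}$ and $1$, for some $L\in[0,\infty]$. Take $z=-\ln u(t)$, $\xi_j=\mathbf 1[Z_j>z]$ and $c_j=(Z_j\wedge L)\xi_j$. For almost every $t$,

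$$\mathbf E[c_j]=\int_0^L\min\{e^{-s},u(t)\}\,ds=\int_{e^{-L}}^1\phi(u(t),v)\,dv=m'(t).$$

Now (6), Lemma 4.2, Lemma 4.4 and Theorem 3.1 give

$$\mathbf E[\mathsf{ALG}]\ge\int_0^1\!\int_0^\infty b(t,e^{-s})\,dR(s)\,dt=\Gamma^*\,\mathbf E[F(Z)]\ge\Gamma^*\,\mathbf E[\mathsf{OPT}].\qquad∎$$

### 5.2 A Matching Upper Bound

We first show that no schedule does better.

**Lemma 5.1.** *Let $b:[0,1]\times(0,1]\to[0,1]$ be measurable. Suppose that, for all $t$ and $v$,*

$$\int_0^1b(t',v)\,dt'\ge\gamma\qquad\text{and}\qquad v\,b(t,v)\le1-\int_0^t\!\int_0^1b(t',v')\,dv'\,dt'.$$

*Then $\gamma\le\Gamma^*$.*

*Proof.* We may assume $0<\gamma<1$. Scale each $b(\cdot,v)$ down so that its integral is exactly $\gamma$. This preserves the second condition.

Let $m(\tau)=\int_0^\tau\!\int_0^1b\in[0,\gamma]$. Then $b(t,v)\le\phi(1-m(t),v)$, so

$$\int_0^\tau b(t,v)\,dt\ge\Big(\gamma-\int_\tau^1\phi(1-m(t),v)\,dt\Big)^+.$$

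Integrating over $v$ gives $m\ge T_\gamma m$, and iterating gives $m\ge m_\gamma$. The conditions at $v=1$ now give $\gamma\le\int_0^1(1-m)\le1-\int_0^1m_\gamma$. Hence $\gamma\le\Gamma^*$. ∎

*Proof of the upper bound in Theorem 1.1.* Take integers $K$ and $N$, let $n=(K+1)N$, and let $0<p<1/n$. There are $K$ types, each adjacent to all $n$ offline vertices with probability $p$. Type $k$ has patience $kN$, a weight $w_k$ on all its edges, and rate

$$\lambda_k=\frac N{\pi_k},\qquad\text{where }\pi_k=1-(1-p)^{kN}\ge pkN(1-pn).$$

We choose the weights last.

*The benchmark.* Process the types in the order $K,K-1,\dots,1$, leaving each type once it has $N$ matches. While type $k$ is processed, at least $kN$ vertices are unmatched. Each of its arrivals can therefore use its full patience and succeeds with probability $\pi_k$. The number of its matches is distributed as $\min\{N,\mathrm{Poisson}(N)\}$. Hence

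$$\mathbf E[\mathsf{OPT}]\ge(N-\sqrt N)\sum_kw_k.$$

*Online algorithms.* Fix any online algorithm. Let $r_k(t)$ be its expected rate of type-$k$ matches at time $t$. The expected number of unmatched offline vertices is $U(t)=n-\sum_k\int_0^tr_k$.

An arrival probes each unmatched vertex at most once, and makes at most $kN$ probes. So $r_k(t)\le\lambda_kp\min\{kN,U(t)\}$, which implies

$$(1-pn)\,r_k(t)\le\min\{N,\ U(t)/k\}.$$

Define $b(t,v)=(1-pn)Kr_k(t)/n$ for $v\in(\frac{k-1}K,\frac kK]$. Then $b\le1$ and

$$v\,b(t,v)\le \frac{U(t)}n\le1-\int_0^t\!\int_0^1b.$$

Lemma 5.1 therefore gives

$$\min_k\int_0^1r_k(t)\,dt\le C:=\frac{\Gamma^*n}{K(1-pn)}.$$

*The weights.* The vectors $(\int_0^1r_k)_k$ achievable by online algorithms form a convex set that does not depend on the weights. This set avoids the open orthant in which all coordinates exceed $C$. A separating hyperplane gives nonzero weights $w\ge0$ such that $\mathbf E[\mathsf{ALG}]\le C\sum_kw_k$ for every online algorithm. On this instance the ratio is at most

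$$\Gamma^*\cdot\frac{K+1}{K\,(1-pn)\,(1-N^{-1/2})}.$$

Take $p=n^{-2}$ and let $K,N\to\infty$. By Proposition 2.1(c), these are substitutes instances. ∎

### 5.3 Computational Results

**Lemma 5.2.** $0.700<\Gamma^*<0.701$.

*Proof.* Let $\gamma\in\{0.700,0.701\}$, $\beta=1-\gamma$, $m=m_\gamma$ and $u=1-m$.

For $\tau\ge\beta$, the positive part in (1) can be dropped. Thus $u'=-g(u)$ and $u(1)=\beta$, which gives

$$u(t)=\exp\big(1-(1-\ln\beta)e^{t-1}\big)\qquad\text{on }[\beta,1].$$

Define

$$a=u(\beta),\qquad Q=\int_\beta^1u\,dt,\qquad M=\int_0^\beta m\,dt,\qquad\delta(v)=\int_\beta^1\Big(1-\frac{u(t)}v\Big)^+dt.$$

Then $\gamma+\int_0^1m=2\gamma-Q+M$. In terms of the exponential integral, $Q=e\,[E_1(1-\ln a)-E_1(1-\ln\beta)]$.

The function $\delta$ is nondecreasing, vanishes for $v\le\beta$, and equals $\gamma-Q/v$ for $v\ge a$. Equation (1) at $\tau=\beta$ gives $\int_0^1\delta=1-a$. Hence

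$$Y:=\int_a^1\delta=\gamma(1-a)+Q\ln a,\qquad X:=\int_\beta^a\delta=1-a-Y.$$

These formulas give the following values, each within $2\cdot10^{-5}$.

| $\gamma$ | $a$ | $Q$ | $X$ | $Y$ | $\delta(a)$ | $\delta(1)$ |
|---|---|---|---|---|---|---|
| 0.700 | 0.90986 | 0.40960 | 0.06573 | 0.02440 | 0.24982 | 0.29040 |
| 0.701 | 0.90935 | 0.40959 | 0.06602 | 0.02462 | 0.25058 | 0.29141 |

It remains to estimate $M$. For $\tau\le\beta$, equation (1) reads

$$m(\tau)=\int_0^1\Big(\delta(v)-(\beta-\tau)+\int_\tau^\beta\big(1-u(t)/v\big)^+dt\Big)^+dv.$$

The table shows that $\delta\le\beta$. For $t\le\beta$, we also have $\int_0^1(1-u/v)^+dv=1-g(u)\le m^2\le(1-a)m$. Integrating over $\tau$ gives

$$\tfrac12\int_0^1\delta^2\ \le\ M\ \le\ \tfrac12\int_0^1\delta^2+\beta(1-a)M. \tag{7}$$

On $[\beta,a]$ we have $v^2\delta'(v)=\int_\beta^v\frac{dx}{1-\ln x}$, and so

$$v^3\delta''(v)=\frac v{1-\ln v}-2\int_\beta^v\frac{dx}{1-\ln x}.$$

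The right side has derivative $(1-\ln v)^{-2}-(1-\ln v)^{-1}<0$. At $v=a$ it equals $a/(1-\ln a)-2Q>0.01$. Thus $\delta$ is convex on $[\beta,a]$, and

$$\frac{4X^2}{3(a-\beta)}\le\int_\beta^a\delta^2\le\frac23\,\delta(a)X.$$

For the lower bound, let $l$ be the linear function with $l(\beta)=0$ and integral $X$ over $[\beta,a]$. The difference $\delta-l$ changes sign from negative to positive, so $\int l(\delta-l)\ge0$ and $\int\delta^2\ge\int l^2$. For the upper bound, substitute $y=\delta(v)$. Since $dv/dy$ is nonincreasing, the mean of $y$ under the measure $y\,(dv/dy)\,dy$ is at most $\frac23\delta(a)$.

On the remaining interval, $Y^2/(1-a)\le\int_a^1\delta^2\le\delta(1)Y$.

For $\gamma=0.700$, these bounds give $\int_0^1\delta^2<0.0181$. By (7), $M<0.0094$, and so $2\gamma-Q+M<1$.

For $\gamma=0.701$, they give $\int_0^1\delta^2>0.016$. Then $M>0.008$, and so $2\gamma-Q+M>1$. ∎

## 6 Conclusions and Discussions

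We bounded adaptive offline probing by an LP with exponential capacities. This gave the optimal competitive ratio for vertex weights, and for edge weights under the substitutes property.

The guarantees also hold when each arrival makes a single choice of a vector from a downward-closed polytope $K_i$ of matching probabilities. In Section 3, take $h_i^S(P)=\varepsilon\ln\sum_y\exp((w_i-P)\cdot y/\varepsilon)$, summing over the vertices $y$ of $K_i$ supported in $S$. Property 2 becomes $h_i^S\ge(w_i-P)\cdot y$, and (4) again gives the Bellman inequality. This covers assortment selection whenever removing a product never lowers the demand for another, since $K_i$ is then downward closed [10].

Two gaps remain for edge weights. When all probabilities are one, the optimal ratio lies between $\Gamma^*$ and $0.703$. When a type combines unequal probabilities with intermediate patience, its utility need not be submodular, and we only know that the optimal ratio lies between $2/3$ and $\Gamma^*$.

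Our hard instances use the benchmark's freedom to reorder arrivals, so a benchmark bound to the arrival order may admit a larger ratio. It would also be useful to find an analogue of Theorem 3.1 for independent but non-identical arrivals, which would bear on query-commit matching [12].
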